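\documentclass[a4paper,12pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\brk}[1]{[\![#1]\!]}
\newcommand{\xt}{x_{\top}}
\newcommand{\xb}{x_{\bot}}
\newcommand{\smallpic}[1]{\;\tikz[baseline=-.5ex,scale=.35,thick]{#1}\;}
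\newcommand{\picSing}{\smallpic{\draw[->](-1,-1)--(1,1);\draw[->](-1,1)--(1,-1);\fill(0,0)circle(.2);}}
\newcommand{\picI}{\smallpic{\draw(-1,-1)to[out=45,in=-45](-1,1);\draw(1,-1)to[out=135,in=-135](1,1);}}
\newcommand{\picE}{\smallpic{\draw(-1,1)to[out=-45,in=-135](1,1);\draw(-1,-1)to[out=45,in=135](1,-1);}}

\title{Khovanov homology of singular links: the converse of the FI relation and a sharp rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Overview}

A link invariant $v$ with values in an abelian group extends to singular links by the \emph{Vassiliev skein relation} $v(L)=v(L_+)-v(L_-)$, where $L_\pm$ are the positive and negative resolutions of a double point of $L$.
The extension records how $v$ responds to crossing changes, and the basic question about it is where it vanishes.
For instance, $v$ is of finite type if the extension vanishes on all links with sufficiently many double points \cite{BL}.

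Ito and Yoshida \cite{IY1} lifted this construction to Khovanov homology over $\FF$.
They defined a crossing-change map $\widehat\Phi$, the \emph{genus-$1$ map}, and showed that its iterated mapping cone gives an invariant $\Kh(L)$ of singular links with a long exact sequence
\begin{equation}\label{eq:skein}
\cdots\to\Kh^{i,j}(L_-)\xrightarrow{\widehat\Phi}\Kh^{i,j}(L_+)\to\Kh^{i,j}(L)\to\Kh^{i+1,j}(L_-)\to\cdots .
\end{equation}
They also proved the \emph{FI relation}: $\Kh(L)=0$ if $L$ has a small kink closed by a double point.
These results were extended to arbitrary coefficients in \cite{IY2}.
The case of one double point was studied further in \cite{Yo}, and the four-term relation in \cite{IY3}.
An earlier extension of a different kind is due to Shirokova and Webster \cite{SW}.

In this paper we determine exactly when $\Kh(L)$ vanishes and, over $\FF$, how small it can be otherwise.
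All links are non-empty.
A double point $b$ of $L$ is called \emph{nugatory} if $L$ has a diagram in which some simple closed curve meets the diagram only at $b$ and has two of the four ends of $b$ on each side.
The kink in the FI relation is the case where one side contains only a trivial arc.
Our first result says that there is no other reason for vanishing.

\begin{mainthm}\label{main:vanish}
For a singular link $L$, the following are equivalent:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $L$ has a nugatory double point;
\item $\Kh(L;G)=0$ for every abelian group $G$;
\item $\Kh(L;G)=0$ for some non-zero abelian group $G$.
\end{enumerate}
\end{mainthm}

In characteristic two, the homology is either zero or exponentially large.

\begin{mainthm}\label{main:rank}
Let $L$ be a singular link with $r$ double points, none of which is nugatory. Then
\[
\dim\Kh(L;\FF)\ \ge\ 2^{r+1}.
\]
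For every $r\ge0$, equality holds for some such $L$.
\end{mainthm}

Together with \eqref{eq:skein}, the two theorems determine when the categorified skein relation degenerates.

\begin{maincor}
Let $L$ have $r\ge1$ double points, and let $\widehat\Phi:\Kh(L_-;G)\to\Kh(L_+;G)$ be the genus-$1$ map at any one of them, with $G\neq0$.
Then $\widehat\Phi$ is an isomorphism if and only if some double point of $L$ is nugatory.
If it is not an isomorphism and $G=\FF$, then $\dim\ker\widehat\Phi+\dim\operatorname{coker}\widehat\Phi\ge2^{r+1}$.
\end{maincor}

The closest earlier results concern a single crossing.
Wang \cite{Wang} showed that Khovanov homology distinguishes the twistings of a non-trivial band sum.
Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite{KLMWZ} proved that the Khovanov multicurves over $\FF$ detect split Conway tangles, and we regard the case $r=1$, $G=\FF$ of Main Theorem~\ref{main:vanish} as essentially contained in their theorem.
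The split link detection of Lipshitz and Sarkar \cite{LS} is in the same spirit.
To our knowledge, neither main theorem was known for links with several double points.

To prove Main Theorem~\ref{main:vanish}, we replace each double point by a tangle containing two clasps with $n$ full twists, which gives ordinary links $\Lambda_n$.
If $\Kh(L;\QQ)=0$, homological algebra shows that $\dim\Kh(\Lambda_n;\QQ)=O(n^{2r-1})$.
If no double point is nugatory, the instanton theory of Kronheimer and Mrowka \cite{KM1,KM2}, in the form given for links by Xie \cite{Xie}, shows that this dimension is at least a positive constant times $n^{2r}$.

For Main Theorem~\ref{main:rank}, we deform the complex of $L$ over a polynomial ring in $r$ variables.
The deformation is Hogancamp's periodic model \cite{Ho} of the Cooper--Krushkal projector \cite{CK}.
If its support has codimension $\ell$, the total rank theorem of VandeBogert \cite{Va} contributes a factor $2^\ell$.
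We show that the remaining factor $2^{r-\ell}$ is the degree of an inseparable field extension.

The restriction to characteristic two in Main Theorem~\ref{main:rank} is necessary: over $\QQ$ the inequality already fails for $r=2$ (Example~\ref{ex:trefoil}).
In other characteristics we prove non-vanishing only.

Section~\ref{sec:review} recalls the complex of a singular link.
Section~\ref{sec:growth} gives the upper bound for $\Lambda_n$, and Section~\ref{sec:nonvanish} gives the lower bound and proves Main Theorem~\ref{main:vanish}.
The inequality of Main Theorem~\ref{main:rank} is proved in Section~\ref{sec:rank}, and its sharpness in Section~\ref{sec:examples}.

\section{Quick review of Khovanov homology of singular links}
\label{sec:review}

\subsection{The complex of a double point}

Let $k$ be $\ZZ$ or a field, and let $A=k[x]/(x^2)$ be Khovanov's Frobenius algebra, with multiplication $\mu$ and comultiplication $\Delta$.
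We use Bar-Natan's additive category $\mathcal B$ of crossingless four-ended tangles and dotted cobordisms over $k$, in which two dots on a component give zero \cite[\S11.2]{BN1}.
We write $\brk T$ for the complex of a tangle diagram $T$, and $X\circ Y$ for $X$ stacked on top of $Y$.
We ignore overall degree shifts, and we ignore the quantum grading until Section~\ref{sec:rank}.

Two standard simplifications \cite{BN2} will be used.
\emph{Delooping} replaces a circle by two copies of the empty diagram.
\emph{Gaussian elimination} cancels an invertible component $\varphi$ of a differential without changing the homotopy type; each pair of components $\alpha$ into the target of $\varphi$ and $\beta$ out of its source contributes a new component $-\beta\varphi^{-1}\alpha$.

We draw a double point, its unoriented smoothing and its oriented smoothing as
\[
\picSing,\qquad I=\picI,\qquad E=\picE .
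\]
By delooping, every object of $\mathcal B$ is isomorphic to a direct sum of copies of $I$ and $E$.
Let $s$ denote the saddle in either direction, and let $\xt,\xb:E\to E$ be the dots on the upper and lower arcs. Then
\begin{equation}\label{eq:relations}
s^2=\xt+\xb\ \text{ on }E,\qquad s(\xt-\xb)=0=(\xt-\xb)s,\qquad \xt^2=\xb^2=0 .
\end{equation}

The complexes of a negative and a positive crossing are $I\to E$ and $E\to I$.
The genus-$1$ map of \cite{IY2} has one non-zero component $E\to E$, namely a tube joining the two sheets minus a handle on one sheet.
By neck cutting, this equals $\pm(\xt-\xb)$.
Over $\FF$ it equals $s^2$, which is the map of \cite{IY1}.
Its cone is therefore
\begin{equation}\label{eq:Q}
Q=\bigl[\,I\xrightarrow{\ s\ }E\xrightarrow{\ \xt-\xb\ }E\xrightarrow{\ s\ }I\,\bigr].
\end{equation}
For a diagram $D$ of a singular link $L$, the complex $C(D)$ is obtained by putting $Q$ at each double point and the usual complex at each crossing, and applying the TQFT of $A$.
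For $k=\ZZ$, the homology $\Kh(L;G)$ of $C(D)\otimes G$ is an invariant of $L$ and satisfies \eqref{eq:skein}; see \cite[Main Theorem~B]{IY2}.

\subsection{Nugatory double points}

The following is the local form of the FI relation of \cite{IY1,IY2}.

\begin{lemma}\label{lem:turnback}
Joining the two upper ends, or the two lower ends, of $Q$ by an arc gives a contractible complex. In particular, $E\circ Q\simeq0\simeq Q\circ E$.
\end{lemma}
\begin{proof}
Let $a$ be the trivial arc. After delooping, the complex is
\[
a\to(1\otimes a)\oplus(x\otimes a)\to(1\otimes a)\oplus(x\otimes a)\to a .
\]
The components $a\to x\otimes a$, $1\otimes a\to x\otimes a$ and $1\otimes a\to a$ of the three successive maps are $\pm\mathrm{id}$. Cancelling them removes every term.
\end{proof}

\begin{proposition}\label{prop:nugatory}
If $L$ has a nugatory double point, then $\Kh(L;G)=0$ for all $G$.
\end{proposition}
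\begin{proof}
Take a diagram $D$ and a curve through $b$ as in the definition.
Each side of the curve contains one incoming and one outgoing end of $b$, so the curve separates the upper ends from the lower ends.
The part of $D$ on the upper side is a two-ended singular tangle.
After delooping, its complex is a bounded complex of sums of trivial arcs.
By Lemma~\ref{lem:turnback}, $C(D)$ is an iterated cone of contractible complexes, so it is contractible.
\end{proof}

\section{Growth of Khovanov homology under twisting}
\label{sec:growth}

In this section and the next, $k=\QQ$, and $D$ is a fixed diagram of a singular link $L$ with $r\ge1$ double points.
All complexes are bounded. Implied constants may depend on $D$, but not on $n$.

\subsection{Filling the double points}

For complexes $X_1,\dots,X_r$ over $\mathcal B$, let $F(X_1,\dots,X_r)$ be the complex of vector spaces defined like $C(D)$, but with $X_i$ at the $i$-th double point. Put
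\[
\rho(X_1,\dots,X_r)=\dim H^\ast F(X_1,\dots,X_r).
\]
Thus $\rho(Q,\dots,Q)=\dim\Kh(L;\QQ)$.
In each variable, $F$ preserves shifts, cones and homotopy equivalences.

The \emph{size} $|X|$ of a complex is the least total number of summands $I$ and $E$ in a complex homotopy equivalent to $X$.
Size is subadditive for cones.
Filtering each $X_i$ by its terms, we get
\begin{equation}\label{eq:size}
\rho(X_1,\dots,X_r)\le c\,|X_1|\cdots|X_r|,
\end{equation}
where $c$ is the maximum of $\rho$ on $\{I,E\}^r$.
The \emph{width} of a complex is the difference between the highest and lowest degrees of its non-zero terms.

Let $\mathcal Q$ be the smallest class of complexes that contains $Q$ and is closed under shifts, cones and homotopy equivalences.
For $m\ge1$, consider the following complex, which lies in degrees $0,\dots,2m+1$ and has $2m$ copies of $E$:
\[
Q_m=\bigl[\,I\xrightarrow{s}E\xrightarrow{\xt-\xb}E\xrightarrow{\xt+\xb}E\to\cdots\to E\xrightarrow{\xt-\xb}E\xrightarrow{s}I\,\bigr].
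\]

\begin{lemma}\label{lem:classQ}
\begin{enumerate}[label=\upshape(\arabic*)]
\item We have $X\circ Q_m\in\mathcal Q$ for every complex $X$ and every $m\ge1$.
\item If $\Kh(L;\QQ)=0$, then $\rho(Z_1,\dots,Z_r)=0$ for all $Z_1,\dots,Z_r\in\mathcal Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity from the first term of $Q$ to the last term of $Q_m$ is a chain map from a shift of $Q$ to $Q_m$.
In its cone, cancel this identity.
By \eqref{eq:relations} the new component is $\pm(\xt+\xb)$, so the result is isomorphic to $Q_{m+1}$.
Hence $Q_m$ is homotopy equivalent to an iterated cone of shifts of $Q$.
Moreover, $X\circ Q$ is an iterated cone of shifts of $I\circ Q=Q$ and of $E\circ Q\simeq0$.
This proves (1).
Part (2) follows from the long exact sequences of cones, applied to one variable at a time.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $X_n$, $n\ge1$, be complexes of size $O(n^2)$ and width $O(n)$ such that $|X_n\circ E|=O(1)$.
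If $\Kh(L;\QQ)=0$, then
\[
\rho(X_n,\dots,X_n)=O(n^{2r-1}).
\]
\end{proposition}
\begin{proof}
Write $X=X_n$.
We construct successively $Z_1,\dots,Z_r\in\mathcal Q$, of size $O(n^2)$ and width $O(n)$, such that
\begin{equation}\label{eq:step}
\rho(Z_1,\dots,Z_{i-1},X,X,\dots,X)\le\rho(Z_1,\dots,Z_{i-1},Z_i,X,\dots,X)+O(n^{2r-1}).
\end{equation}
Adding these $r$ inequalities and using Lemma~\ref{lem:classQ}(2) then proves the claim.

Suppose $Z_1,\dots,Z_{i-1}$ are given, and put $F_i(-)=F(Z_1,\dots,Z_{i-1},-,X,\dots,X)$.
The complex $F_i(X)$ has width $O(n)$.
Choose $m=O(n)$ with $2m$ larger than this width, and set $Z_i=X\circ Q_m\in\mathcal Q$.
The first and last terms of $Q_m$ give termwise split exact sequences
\[
0\to U\to Z_i\to X\to0,\qquad 0\to X'\to U\to N\to0 .
\]
Here $X'$ is $X$ moved up by $2m+1$ degrees, and $N$ is an iterated cone of $2m$ shifts of $X\circ E$.
Thus $|N|=O(n)$, and $Z_i$ has size $O(n^2)$ and width $O(n)$.

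Let $a$ be a degree with $H^aF_i(X)\neq0$.
By the choice of $m$, we have $H^{a+1}F_i(X')=H^{a-2m}F_i(X)=0$.
So $H^{a+1}F_i(U)$ injects into $H^{a+1}F_i(N)$, and the first sequence gives
\[
\dim H^aF_i(X)\le\dim H^aF_i(Z_i)+\dim H^{a+1}F_i(N).
\]
Sum over $a$.
By \eqref{eq:size}, $\dim H^\ast F_i(N)=O(n)\cdot O(n^2)^{r-1}$, and \eqref{eq:step} follows.
\end{proof}

\subsection{Clasped rings}
\label{sec:rings}

Let $L^I$ be the unoriented link obtained from $L$ by replacing every double point by $I$ inside a small ball.
In each of these balls choose two disjoint horizontal disks, each meeting both vertical strands of $I$ once.
Call the disks $P_1,\dots,P_{2r}$, and call their boundaries $O_j=\partial P_j$ the \emph{rings}. Put
\[
\Lambda=L^I\cup O_1\cup\dots\cup O_{2r}.
\]

Let $B_j$ be a thin untwisted annulus with core $O_j$.
For $n\ge1$, plumb onto $B_j$ a small unknotted annulus with $n$ full twists.
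In other words, attach a band with $n$ full twists that runs just above a spanning arc of $B_j$.
The result is a once-punctured torus $\Sigma_{j,n}$ in a tubular neighborhood of $O_j$.
Its boundary is a Whitehead double of $O_j$ whose clasp has $2n$ crossings. Define
\[
\Lambda_n=L^I\cup\partial\Sigma_{1,n}\cup\dots\cup\partial\Sigma_{2r,n}.
\]
This link has the same number of components as $\Lambda$.
It is obtained from $L$ by replacing every double point by the same tangle $T_n$, which consists of $I$ and two clasped rings.

\begin{proposition}\label{prop:upperLambda}
If $\Kh(L;\QQ)=0$, then $\dim\Kh(\Lambda_n;\QQ)=O(n^{2r-1})$.
\end{proposition}
\begin{proof}
We check the hypotheses of Proposition~\ref{prop:upper} for $X_n=\brk{T_n}$.
The tangle $T_n$ has a diagram with two twist regions of $2n$ crossings each and a bounded number of other crossings.
So $\brk{T_n}$ has width $O(n)$.
The complex of a twist region with $2n$ crossings has size at most $2n+1$, as one sees by delooping and cancelling one crossing at a time.
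Inserting these reduced complexes gives $O(n^2)$ crossingless diagrams, each with a bounded number of circles.
Hence $|\brk{T_n}|=O(n^2)$.

In $T_n\circ E$, the two vertical strands are joined below the rings.
So each ring, together with its tubular neighborhood, slides off into a ball of its own.
There the core of $B_j$ bounds a disk which meets $\Sigma_{j,n}$ only in its boundary and leaves $B_j$ on the side opposite to the band.
Compressing $\Sigma_{j,n}$ along this disk gives a disk, so $\partial\Sigma_{j,n}$ is unknotted.
Therefore $T_n\circ E$ is isotopic to the split union of $E$ and a two-component unlink, and $|\brk{T_n}\circ E|\le4$.
\end{proof}

\section{Non-vanishing}
\label{sec:nonvanish}

\subsection{Rings and nugatory double points}

Let $Y$ be the exterior of $\Lambda$. By the longitude of a ring we mean its $0$-framed longitude.

\begin{lemma}\label{lem:disk}
If the longitude of some ring bounds a properly embedded disk in $Y$, then $L$ has a nugatory double point.
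\end{lemma}
\begin{proof}
Put $P=\bigcup_j(P_j\cap Y)$.
Consider properly embedded disks in $Y$ that are transverse to $P$ and are bounded by a longitude, disjoint from $P$, of any ring.
Choose such a disk $U$ with the fewest circles of intersection with $P$.

Suppose that $U\cap P\ne\varnothing$.
Take a circle of intersection that is innermost in $U$.
It bounds disks $U'\subset U$ and $P'\subset P_l$ for some $l$.
Since $U'\cup P'$ is an embedded sphere, $P'$ contains an even number of points of $L^I$, hence none or two.
\begin{itemize}
\item If $P'$ contains two, then the union of $U'$ and the annulus $(P_l\setminus P')\cap Y$ can be pushed off $P$. This is a disk bounded by a longitude of $O_l$ and disjoint from $P$.
\item If $P'$ contains none, take a circle of $U\cap P'$ that is innermost in $P'$. Replace the disk it bounds in $U$ by a push-off of the disk it bounds in $P'$. This lowers the number of circles.
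\end{itemize}
Both cases contradict minimality, so $U\cap P=\varnothing$.

Let $O_j$ be the ring whose longitude is $\partial U$.
Extend $U$ to a disk bounded by $O_j$ and add $P_j$.
We obtain a sphere that is disjoint from the other disks $P_l$ and meets $L^I$ only in the two points of $P_j\cap L^I$.
Up to isotopy, $L$ is recovered from $L^I$ by inserting each double point in an arbitrarily thin neighborhood of either of the two disks in its ball.
In the ball containing $P_j$, use $P_j$.
The sphere then meets $L$ only at that double point, and it separates the upper ends from the lower ends along a flat disk.
Straightening the sphere to a plane perpendicular to the plane of projection gives a diagram in which the double point is nugatory.
\end{proof}

\subsection{Sutured instanton homology}

Recall from \cite{Ga1} that a sutured manifold $(M,\gamma)$ is \emph{taut} if $M$ is irreducible and $R(\gamma)$ is incompressible and minimizes the Thurston norm in its relative homology class.
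For balanced $(M,\gamma)$, Kronheimer and Mrowka \cite{KM1} defined a finite-dimensional complex vector space $\SHI(M,\gamma)$.
For a link $K\subset S^3$, $\KHI(K)$ is $\SHI$ of the exterior of $K$ with two meridional sutures on each boundary torus.
We use the following known facts.

\begin{theorem}\label{thm:SHI}
All sutured manifolds below are assumed to be balanced.
\begin{enumerate}[label=\upshape(\arabic*)]
\item \textup{\cite[Theorem~7.12]{KM1}} If $(M,\gamma)$ is taut, then $\SHI(M,\gamma)\neq0$.
\item \textup{\cite[Proposition~7.11]{KM1}} Let $(M',\gamma')$ be obtained by decomposing $(M,\gamma)$ along a surface without closed components, each of whose boundary curves crosses the sutures. Then $\SHI(M',\gamma')$ is a direct summand of $\SHI(M,\gamma)$.
\item \textup{(Excision, \cite[\S\S6--7]{KM1})} $\SHI$ takes disjoint unions to tensor products.
\item \textup{\cite[Proposition~1.4]{Li}} If $V_n$ is a solid torus with two sutures, each running $n\ge1$ times in the longitudinal direction, then $\dim\SHI(V_n)=n$.
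\item \textup{\cite[Theorem~1.1]{Xie}} If $K$ has $m$ components, then $\dim\KHI(K)\le2^{m-1}\dim\Kh(K;\QQ)$.
\end{enumerate}
\end{theorem}

In (5), Xie bounds $2\dim\KHI(K)$ by the rank of the homology of a Koszul complex made of $2^m$ copies of $\Kh(K)$. This implies the stated inequality.

\begin{proposition}\label{prop:lower}
Suppose that $L$ has no nugatory double point, and let $m$ be the number of components of $\Lambda$. Then
\[
\dim\Kh(\Lambda_n;\QQ)\ge2^{-m}n^{2r}\qquad\text{for all }n\ge1 .
\]
\end{proposition}
\begin{proof}
Write $\Lambda$ as a split union of non-split links.
Then $\Lambda_n$ is the split union of the corresponding sublinks, and $\dim\Kh$ is multiplicative under split unions.
Let $\Lambda'$ be one of the non-split pieces, let $g\ge0$ be the number of rings in it, and let $\Lambda'_n\subset\Lambda_n$ be the corresponding sublink.
By Theorem~\ref{thm:SHI}(5), it suffices to prove
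\begin{equation}\label{eq:KHI}
\dim\KHI(\Lambda'_n)\ge n^g .
\end{equation}

Let $(Y',\gamma)$ be the exterior of $\Lambda'$, with two longitudinal sutures on the torus of each ring and two meridional sutures on every other torus.
It is balanced, and we claim that it is taut.
It is irreducible because $\Lambda'$ is non-split.
The surface $R(\gamma)$ consists of annuli, so its norm is zero.
The meridional annuli are incompressible because a meridian has infinite order in $H_1(Y')$.
A compressing disk for a longitudinal annulus could be moved off the balls containing the other pieces of $\Lambda$, and would then contradict Lemma~\ref{lem:disk}.
This proves the claim, so $\SHI(Y',\gamma)\neq0$.

Now start with the sutured exterior of $\Lambda'_n$, and decompose it along the $g$ surfaces $\Sigma_{j,n}$.
The boundary of each of them crosses two meridional sutures.
The result is the exterior of $(L^I\cap\Lambda')\cup\bigcup_j\Sigma_{j,n}$.
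It has meridional sutures along $L^I$, and the single suture $\partial\Sigma_{j,n}$ on the boundary of the neighborhood of each $\Sigma_{j,n}$.

Next, each plumbing is performed along a square lying in a sphere which encloses the twisted annulus and meets nothing else.
The complement of the square in this sphere is a disk that crosses the suture four times.
Decomposing along this disk, suitably oriented, undoes the plumbing: it splits off the sutured exterior of the twisted annulus and leaves $B_j$ in place of $\Sigma_{j,n}$.
This is the standard decomposition of a Murasugi sum; see \cite{Ga2} and the proof of \cite[Corollary~8.8]{Ju}.
The sutured exterior of an unknotted annulus with $n$ full twists is $V_n$, and the sutures $\partial B_j$ are longitudes of $O_j$.
So these $g$ decompositions yield
\[
(Y',\gamma)\sqcup V_n\sqcup\dots\sqcup V_n\qquad(g\text{ copies of }V_n).
\]
All the sutured manifolds involved are balanced.
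Theorem~\ref{thm:SHI}(2)--(4) gives $\dim\KHI(\Lambda'_n)\ge n^g\dim\SHI(Y',\gamma)$, which proves \eqref{eq:KHI}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:vanish}]
Proposition~\ref{prop:nugatory} shows that (1) implies (2), and (2) implies (3) trivially.

Suppose that $L$ has no nugatory double point.
If $r\ge1$, then Propositions~\ref{prop:upperLambda} and~\ref{prop:lower}, for large $n$, show that $\Kh(L;\QQ)\neq0$.
The same holds for $r=0$, since the unnormalized Jones polynomial is non-zero at $q=1$.
The integral complex $C(D)$ is a bounded complex of finitely generated free abelian groups, so it has a direct summand $\ZZ$ with zero differential.
Hence $G$ is a direct summand of $\Kh(L;G)$ for every $G$, and (3) fails.
\end{proof}

\section{The rank bound in characteristic two}
\label{sec:rank}

\subsection{Total rank of free complexes}

The following is a special case of VandeBogert's proof of the generalized total rank conjecture in characteristic two \cite{Va}.
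We include a short argument for this case to keep the paper self-contained, and we claim no originality for it.
The use of the tensor square in such estimates goes back to Walker \cite{Wa}.

\begin{theorem}[VandeBogert]\label{thm:total}
Let $R$ be a polynomial ring in $\ell$ variables over a field $K$ of characteristic two, and let $\mathfrak m$ be a maximal ideal.
Let $N$ be a bounded complex of finitely generated free $R$-modules such that $H^\ast(N)_{\mathfrak m}$ is non-zero and of finite length. Then
\[
\dim_{R/\mathfrak m}H^\ast(N\otimes_RR/\mathfrak m)\ge2^\ell .
\]
\end{theorem}
\begin{proof}
Extending $K$ to its algebraic closure and translating the variables, we may assume that $R=K[y_1,\dots,y_\ell]$ and $\mathfrak m=(y_1-1,\dots,y_\ell-1)$.
Let $G$ be a minimal free complex over $R_{\mathfrak m}$ that is homotopy equivalent to $N_{\mathfrak m}$.
Its total rank $\beta$ is the dimension to be bounded.
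Put $h=\dim_KH^\ast(G)$, so that $0<h<\infty$.
The complex $G\otimes_{R_{\mathfrak m}}G$ is filtered by $\beta$ shifts of $G$, whence
\begin{equation}\label{eq:square}
\dim_KH^\ast(G\otimes_{R_{\mathfrak m}}G)\le\beta h .
\end{equation}

For a bounded complex $W$ of $K$-vector spaces with an involution $\iota$, let $t(W)$ be the dimension of the homology of $(\bigoplus_iW^i,\ d+1+\iota)$.
This is the dimension of the Tate hypercohomology $\widehat H^0(\ZZ/2;W)$, and it has three standard properties.
It is at most $\dim H^\ast(W)$.
It is invariant under equivariant quasi-isomorphisms.
It equals $t(W_0)$ for any invariant subcomplex $W_0$ such that the terms of $W/W_0$ are free over $K[\ZZ/2]$.
For the swap $\tau$ on $G\otimes_KG$ we obtain $t(G\otimes_KG)=h$.
Indeed, we may replace $G$ by $H^\ast(G)$, and $\tau$ then permutes a basis with exactly $h$ fixed elements.

The ring $R_{\mathfrak m}$ is a localization of $K[y_1^{\pm1},\dots,y_\ell^{\pm1}]=K[\Gamma]$, where $\Gamma=\ZZ^\ell$.
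Let $\gamma\in\Gamma$ act on $G\otimes_KG$ by $\gamma\otimes\gamma^{-1}$.
The terms are flat over $K[\Gamma]$, and the coinvariants are $G\otimes_{R_{\mathfrak m}}G$.
Give $\mathbb R^\ell$ the cubical cell structure with vertex set $(\frac12\ZZ)^\ell$.
Its cellular chain complex over $K$ is a free resolution of the trivial $\Gamma$-module. Hence
\[
W=\bigl(C_\ast(\mathbb R^\ell)\otimes_KG\otimes_KG\bigr)_\Gamma
\]
is quasi-isomorphic to $G\otimes_{R_{\mathfrak m}}G$.
The map $-1$ on $\mathbb R^\ell$ and the swap $\tau$ both invert the action of $\Gamma$, so together they define an involution $\iota$ of $W$.

The fixed points of $-1$ on $\mathbb R^\ell/\Gamma$ are exactly the $2^\ell$ vertices.
So $-1$ permutes the other cells freely, and $t(W)=t(W_0)$, where $W_0$ is the subcomplex given by the vertices.
It is a sum of $2^\ell$ invariant copies of $G\otimes_KG$.
On the copy at the vertex $\gamma/2$, the involution is
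\[
g\otimes g'\longmapsto\gamma g'\otimes\gamma^{-1}g,
\]
which is conjugate to $\tau$ by $\gamma\otimes1$.
Thus $\dim H^\ast(W)\ge t(W)=2^\ell h$.
Comparing with \eqref{eq:square} gives $\beta\ge2^\ell$.
\end{proof}

\subsection{A deformation of the complex}

From now on $k=\FF$, and $D$ is a diagram of a singular link $L$ with $r\ge0$ double points.
Choose a point $p$ on $D$ away from the crossings and double points.
Let $x_p$ be the dot at $p$, and put $\widetilde C(D)=x_pC(D)$.
Shumakovitch's splitting \cite{Sh} extends to singular links.

\begin{lemma}\label{lem:reduced}
We have $\dim\Kh(L;\FF)=2\dim H^\ast\widetilde C(D)$.
\end{lemma}
\begin{proof}
On a tensor power of $A$, let $\nu$ be the sum over all factors of the map $x\mapsto1$, $1\mapsto0$.
In characteristic two, $\nu$ commutes with $\mu$ and $\Delta$.
Every map in \eqref{eq:Q} is now $s$ or $s^2$, so $\nu$ is a chain map on $C(D)$.
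We have $x_p\nu+\nu x_p=1$ and $x_p^2=0$.
Hence $C(D)=x_pC(D)\oplus\nu x_pC(D)$, and $\nu$ maps the first summand isomorphically onto the second.
\end{proof}

With quantum shifts, the terms of $Q$ are $I$, $E\{1\}$, $E\{3\}$ and $I\{4\}$; see \cite[\S3.2]{IY1}.
The identity from the first term to the last is thus a chain map $\partial:Q\to Q$ of bidegree $(3,4)$ with $\partial^2=0$.
Applied at the double points, it gives commuting chain maps $\partial_1,\dots,\partial_r$ on $\widetilde C(D)$.

\begin{definition}
Let $S=\FF[u_1,\dots,u_r]$, where each $u_i$ has bidegree $(-2,-4)$. We set
\[
M=\Bigl(\widetilde C(D)\otimes S,\ \ d+\sum_{i=1}^ru_i\partial_i\Bigr).
\]
\end{definition}

The differential squares to zero and has bidegree $(1,0)$.
For an element of bidegree $(i,j)$, put $\delta=i-j/2$.
The differential raises $\delta$ by one, and the variables have $\delta=0$.
We regard $M$ as a complex graded by $\delta$.
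It is then a bounded complex of finitely generated free $S$-modules, and it carries the additional grading $j$.

\begin{lemma}\label{lem:fiber}
Put $\beta=\dim H^\ast\widetilde C(D)$.
For every prime $\mathfrak p$ of $S$, with residue field $\kappa$, we have $\dim_\kappa H^\ast(M\otimes_S\kappa)\le\beta$.
If $\beta>0$, then $H^\ast(M)\neq0$.
\end{lemma}
\begin{proof}
The entries of the differential are homogeneous for $j$.
Cancelling the non-zero constant entries gives a homotopy equivalent free complex whose entries lie in $(u_1,\dots,u_r)$.
Setting all $u_i=0$ shows that its total rank is $\beta$, which proves the inequality.
If $M$ is acyclic, then it is contractible, being bounded and free, and so $\beta=0$.
\end{proof}

The next lemma says that a variable acquires a square root once it is inverted.

\begin{lemma}\label{lem:root}
Let $J\subset\{1,\dots,r\}$, and put
\[
K=\FF(u_j:j\in J),\quad K'=\FF(u_j^{1/2}:j\in J),\quad R=K[u_i:i\notin J],\quad R'=K'\otimes_KR .
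\]
Then $M\otimes_SR$ is homotopy equivalent over $R$ to a bounded complex $N$ of finitely generated free $R'$-modules with an $R'$-linear differential.
\end{lemma}
\begin{proof}
At the $j$-th double point, $M$ is given by $Q$ with the additional component $u_j\,\mathrm{id}$ from the first $I$ to the last $I$.
For $j\in J$ this component is invertible, and we cancel it.
The cancellation is local, so it commutes with the rest of the differential and with $x_p$.
Two copies of $E$ remain, and they have the same shift in $\delta$.
The component from the first to the second is $\xi_j=\xt+\xb$.
By \eqref{eq:relations}, the new component from the second to the first is $s\,u_j^{-1}s=u_j^{-1}\xi_j$.
The local piece is therefore $E\otimes K^2$ with differential $\xi_j\otimes c_j$, where
\[
c_j=\begin{pmatrix}0&u_j^{-1}\\1&0\end{pmatrix},\qquad c_j^2=u_j^{-1}.
\]
The operators $c_j$, $j\in J$, commute, and they make $\bigotimes_{j\in J}K^2$ a one-dimensional vector space over $K'$, with $c_j$ acting as $u_j^{-1/2}$.
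Let $D_J$ be $D$ with the double points in $J$ replaced by $E$.
We obtain
\[
N=\Bigl(\widetilde C(D_J)\otimes R',\ \ d+\sum_{i\notin J}u_i\partial_i+\sum_{j\in J}u_j^{-1/2}\xi_j\Bigr),
\]
graded by $\delta$, as required.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of the inequality in Main Theorem~\ref{main:rank}]
By Main Theorem~\ref{main:vanish} and Lemma~\ref{lem:reduced}, the number $\beta=\dim H^\ast\widetilde C(D)$ is positive, and we must show that $\beta\ge2^r$.

By Lemma~\ref{lem:fiber}, $H^\ast(M)$ is a non-zero finitely generated $S$-module.
Let $\mathfrak p$ be a minimal prime of its support, of height $\ell$ and with residue field $\kappa$.
Then $H^\ast(M)_{\mathfrak p}$ is non-zero and of finite length.
The field $\kappa$ has transcendence degree $r-\ell$ over $\FF$ and is generated by the images of the $u_i$.
Since $\FF$ is perfect, a separating transcendence basis can be chosen among these generators \cite[Chapter~VIII, \S4]{La}.
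Let $J$ be its index set, so that $|J|=r-\ell$, and take $K,K',R,R',N$ as in Lemma~\ref{lem:root}.

The ring $R$ is a localization of $S$, and $\mathfrak m=\mathfrak pR$ is a maximal ideal of $R$ with residue field $\kappa$.
The extension $\kappa/K$ is finite and separable, while $K'/K$ is purely inseparable of degree $2^{r-\ell}$.
Consequently
\[
\kappa'=R'/\mathfrak mR'=K'\otimes_K\kappa
\]
is a field, and $[\kappa':\kappa]=2^{r-\ell}$.
Thus $\mathfrak m'=\mathfrak mR'$ is the only prime of $R'$ over $\mathfrak m$.
It follows that $H^\ast(N)_{\mathfrak m'}\cong H^\ast(M)_{\mathfrak p}$ is non-zero and of finite length.

Since $R'$ is a polynomial ring in $\ell$ variables over $K'$, Theorem~\ref{thm:total} applies to $N$ and $\mathfrak m'$.
Using Lemma~\ref{lem:fiber} and the equality $N\otimes_R\kappa=N\otimes_{R'}\kappa'$, we conclude that
\[
\beta\ \ge\ \dim_\kappa H^\ast(M\otimes_S\kappa)
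\ =\ [\kappa':\kappa]\,\dim_{\kappa'}H^\ast(N\otimes_{R'}\kappa')
\ \ge\ 2^{r-\ell}\cdot2^\ell=2^r .\qedhere
\]
\end{proof}

\section{Sharpness}
\label{sec:examples}

Let $k$ be a field.
Closing $Q$ by joining each upper end to the lower end beneath it gives the complex
\begin{equation}\label{eq:closure}
A\otimes A\xrightarrow{\ \mu\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ \Delta\ }A\otimes A .
\end{equation}
Its homology is $\ker\mu\oplus\operatorname{coker}\Delta$, which has dimension $4$.

\begin{proof}[Proof of the last assertion of Main Theorem~\ref{main:rank}]
For $r=0$, take the unknot.
For $r\ge1$, draw the torus link $T(2,2\lceil r/2\rceil)$ as the closure of a vertical twist region, and orient its two strands oppositely.
Let $L$ be obtained by turning $r$ of the crossings into double points.
Each double point joins two different components, so none is nugatory.

The complex of $L$ is the closure of $Q\circ\dots\circ Q$, with $r$ factors, composed with one ordinary crossing if $r$ is odd.
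The complex $Q$ has two terms $I$, and the complex of a crossing has one.
By Lemma~\ref{lem:turnback}, the composite is homotopy equivalent to an iterated cone of $2^{r-1}$ shifts of $Q$.
Hence \eqref{eq:closure} gives $\dim\Kh(L;\FF)\le2^{r-1}\cdot4=2^{r+1}$.
The reverse inequality was proved in Section~\ref{sec:rank}.
\end{proof}

\begin{example}\label{ex:trefoil}
Let $L$ be the standard diagram of the positive trefoil with two crossings turned into double points.
The negative resolution of one of them cancels the remaining crossing and leaves a nugatory double point.
By \eqref{eq:skein}, $\Kh(L;k)\cong\Kh(L_+;k)$, where $L_+$ has one double point and a horizontal full twist.

The complex of this full twist is homotopy equivalent to $E\to I\to I$, where the last map is the difference $x_1-x_2$ of the dots on the two arcs of $I$.
The term $E$ contributes a contractible complex by Lemma~\ref{lem:turnback}, and each term $I$ contributes \eqref{eq:closure}.
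Identify $A\otimes A$ with $k[x_1,x_2]/(x_1^2,x_2^2)$.
On $\ker\mu$, multiplication by $x_1-x_2$ sends $x_1-x_2$ to $-2x_1x_2$ and kills $x_1x_2$.
On $\operatorname{coker}\Delta$, it sends $1$ to $2x_1$ and kills $x_1$.
Therefore
\[
\dim\Kh(L;k)=\begin{cases}8&\text{if $k$ has characteristic two},\\4&\text{otherwise}.\end{cases}
\]
In particular, $L$ has no nugatory double point.
This singular knot attains the bound $2^{r+1}=8$ over $\FF$, and it violates that bound over every field of characteristic different from two.
\end{example}

\begin{remark}
We do not know whether the weaker bound $\dim\Kh(L;k)\ge2^r$ holds over every field when $L$ has no nugatory double point.
The argument of Section~\ref{sec:rank} does not decide this, because the analogue of Theorem~\ref{thm:total} is false in characteristic different from two \cite{IW}.
\end{remark}

\end{document}
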